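\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\textup{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\textup{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\XNH}{X_{\textup{NH}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ddt}{\frac{\dd}{\dd t}}

\title{Which friction forces realize nonholonomic dynamics?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Linear friction, scaled to infinity, produces nonholonomic dynamics.
Eldering proved this on unbounded time intervals. He asked whether
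Coulomb-like forces do the same, and under precisely which conditions
friction realizes a constraint.

We extend his convergence result to friction laws that may be nonlinear,
degenerate, nonmonotone and discontinuous, including all convex Rayleigh
functions, and we give necessary and sufficient conditions. In particular,
an analytic Rayleigh function with constant coefficients in a moving frame
realizes the constraint if and only if it satisfies Thom's $a_f$ condition.
A quartic one can lock the Chaplygin sleigh onto a circle. For arbitrary
continuous laws we characterize realization in the presence of
disturbances. For friction of size $|\text{slip}|^\alpha/\eps$ the error is
of exact order $\eps^{1/\alpha}$, it vanishes for $\alpha=0$, and an
exponentially attracting slow manifold exists if and only if $\alpha\le1$.

MSC2020 numbers: 37J60, 70F40, 34A60, 34E15

Keywords: nonholonomic dynamics, nonlinear friction, d'Alembert's
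principle, differential inclusions, slow manifolds
\end{abstract}

\maketitle

\section{Introduction}

A no-slip constraint is commonly regarded as a model of very strong
friction. For friction that is linear in the velocity, this view is backed
by a theorem of Eldering~\cite[Thm.~3]{Eld16}. Take a mechanical system on
a compact manifold and add a force $F/\eps$, where $F$ derives from a
quadratic Rayleigh function whose kernel is a regular distribution $\D$.
Then solutions of bounded energy are attracted exponentially to an
invariant manifold near $\D$. On every interval $[t_1,\infty)$ with $t_1>0$
they stay uniformly close to $\mathcal O(\eps)$-pseudo solutions of the
Lagrange--d'Alembert equations.

Most friction is not linear. In~\cite[Sec.~1.1]{Eld16} it is asked whether
Coulomb-like forces lead to the same limit and, more generally, under
precisely which conditions the constrained equations are realized. These
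two questions are the subject of this paper.

\subsection{Friction as the origin of d'Alembert's principle}

One might hope that every force which vanishes on $\D$ and dissipates energy
off $\D$ realizes the constraint. This is false, even for polynomial
Rayleigh functions. What matters is the direction of the force when the slip
is small. We call a friction law \emph{asymptotically ideal} if this
direction approaches the annihilator of $\D$ as the slip tends to zero. For
large classes of laws this condition is necessary and sufficient, however
fast or slowly the force itself vanishes.

\subsection{A short account of earlier work}

The problem goes back to Carath\'eodory~\cite{Car33}, whose analysis of the
sleigh was corrected by Fufaev~\cite{Fuf64}. Brendelev~\cite{Bre81} and
Karapetian~\cite{Kar81} treated general viscous friction on bounded time
intervals; see also Kozlov~\cite{Koz92}. Eldering's theorem rests on
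Fenichel's theory~\cite{Fen79}. Later work on the corrections to the
limit~\cite{KJ17,GC24} also uses viscous friction. Descriptions of the method
sometimes allow a nonlinear Rayleigh function, as in~\cite[Sec.~III]{JBR26}.
Section~\ref{sec:sleigh} shows that a condition on it is then needed.

Dry friction has been studied for the rolling ball by Kozlov~\cite{Koz10},
and the local dynamics of sticking and slipping by Antali and
Stepan~\cite{AS18}. Sticking in finite time is a familiar mechanism in that
setting. There are also Tikhonov theorems for differential inclusions on
bounded intervals~\cite{DDS96,Vel97}. They start from a splitting into slow
and fast variables, which in our problem amounts to assuming that the force
annihilates $\D$. We do not make that assumption in general.

\subsection{Plan of the paper and new results}

Section~\ref{sec:setting} introduces general friction laws.
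Sections~\ref{sec:lift} and~\ref{sec:sleigh} give two examples with a wrong
limit. The main result is Theorem~\ref{thm:main} in
Section~\ref{sec:general}. It proves convergence on unbounded intervals with
an explicit error. It also shows that asymptotic ideality is the exact
criterion in the classes listed there. Theorem~\ref{thm:exact} gives an exact
criterion for all continuous laws when disturbances are allowed.
Theorem~\ref{thm:manifold} extends the invariant manifold of~\cite{Eld16} to
nonsmooth laws, as a Lipschitz graph. Corollary~\ref{cor:power} settles the
whole range of power laws.

Two limitations should be stated. For the undisturbed system we obtain an
equivalence only for the laws in Theorem~\ref{thm:main}(3). With disturbances,
the discontinuous laws with unbounded lift are not classified; for them we
have one necessary and one sufficient condition.

\section{Nonholonomic dynamics and friction laws}\label{sec:setting}

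Let $Q$ be a closed connected smooth manifold of dimension $n$, and let
$\D\subsetneq\T Q$ be a smooth subbundle with annihilator $\D^0$. We consider
smooth mechanical Lagrangians
\[
 L(q,v)=\tfrac12\kappa_q(v,v)-V(q),
\]
with energy $E$ and Euler--Lagrange vector field $X$. We give $\T Q$ the
Sasaki metric. For $x=(q,v)$ we split $v=\xi+\eta$ with $\xi\in\D_q$ and
$\eta\in\D_q^\perp$. We call $\eta$ the \emph{slip}, and set
\[
 z=\pr x=(q,\xi),\qquad K_\rho=\{|v|\le\rho\},\qquad
 K_{\rho,r}=\{|v|\le\rho,\ |\eta|\le r\}.
\]
For a covector $f$, let $f^\uparrow$ be the vertical lift of
$\kappa^\sharp f$. The letters $c,C$ denote positive constants that do not
depend on $\eps$ or on the solution considered.

The Lagrange--d'Alembert vector field on $\D$ is $\XNH=X+F_c^\uparrow$. Here
the reaction force $F_c\colon\D\to\D^0$ is fixed by requiring tangency to
$\D$. This vector field conserves $E$. Since $\T\pr$ annihilates
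$F_c^\uparrow$, we have
\[
 \XNH=G|_\D,\qquad\text{where } G=\T\pr\circ X .
\]

\begin{definition}[Friction law]
A friction law with kernel $\D$ assigns to each $x=(q,v)$ a nonempty convex
set $F(x)\subset\T_q^*Q$. We require that $F$ has closed graph and is bounded
on compact sets, that $0\in F(x)$ for $x\in\D$, and that
\[
 \ip fv\le0\quad\text{for all } f\in F(x),
 \qquad\text{with strict inequality if } x\notin\D .
\]
\end{definition}

Single-valued laws are continuous, and set values accommodate dry friction.
The system with friction is
\begin{equation}\label{eq:system}
 \dot x=X(x)+\frac1\eps f^\uparrow,\qquad f(t)\in F(x(t))
 \quad\text{for almost all } t .
\end{equation}
An upper semicontinuous differential inclusion with nonempty compact convex
values has an absolutely continuous solution through each point, and
solutions can be continued as long as they stay in a compact
set~\cite[\S7]{Fil88}. Since $\dot E=\ip fv/\eps\le0$, solutions
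of~\eqref{eq:system} exist for all $t\ge0$. They need not be unique, and our
statements apply to all of them.

Split $f=f^\parallel+f^\perp$ orthogonally, with $f^\perp\in\D^0$. The
\emph{drag} of $f\in F(x)$ is
\[
 b=-\ip f\eta/|\eta|\quad\text{if }\eta\ne0,\qquad b=0\quad\text{if }\eta=0 .
\]
The part of $f^\perp$ perpendicular to the slip is the \emph{lift}. An
inequality is said to hold on a subset of $\T Q$ if it holds for all $x$ in
that subset and all $f\in F(x)$.

\begin{definition}\label{def:classes}
A friction law $F$
\begin{itemize}
\item is a \emph{contact law} if it takes values in $\D^0$;
\item is \emph{asymptotically ideal} if for all $\rho,\theta>0$ there is
 $r>0$ with $|f^\parallel|\le\theta|f|$ on $K_{\rho,r}$;
\item is \emph{drag dominated} if for all $\rho,\theta>0$ there is $r>0$ with
 $|f^\parallel|\le\theta b$ on $K_{\rho,r}$;
\item has \emph{bounded lift} if, for some metric and every $\rho$, there are
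 $r,C>0$ with $|f^\perp|\le C|b|$ on $K_{\rho,r}\setminus\D$;
\item is \emph{uniform} if near each point of $Q$ there is a smooth moving
 frame in which $F$ does not depend on $q$.
\end{itemize}
\end{definition}

If $\D$ has corank one there is no lift, so every law has bounded lift.

Any continuous, fiberwise convex function $R\ge0$ with zero set $\D$ defines
a friction law $F=-\partial_vR$ through its fiber subdifferential. Such a law
is \emph{monotone}: $\ip{f-f'}{v-v'}\le0$ in each fiber. The basic examples
are the power laws
\begin{equation}\label{eq:power}
 F_\alpha=-\partial_vR_\alpha,\qquad
 R_\alpha=\frac{\nu(v,v)^{(1+\alpha)/2}}{1+\alpha},\qquad\alpha\ge0,
\end{equation}
where $\nu$ is a smooth positive semidefinite form with kernel $\D$. They
are uniform, as one sees in a frame that puts $\nu$ in normal form. Coulomb
friction is $\alpha=0$, the laws of~\cite{Eld16} are $\alpha=1$, and
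quadratic drag is $\alpha=2$.

\begin{lemma}\label{lem:classes}
For friction laws,
\[
 \text{monotone}\Rightarrow\text{contact}\Rightarrow
 \text{drag dominated}\Rightarrow\text{asymptotically ideal},
\]
and none of these properties depends on the metric. An asymptotically ideal
law with bounded lift is drag dominated.
\end{lemma}

\begin{proof}
Monotonicity with $f'=0$ gives $\ip f{v-v'}\le0$ for all $v'\in\D_q$, hence
$f\in\D^0$. A contact law has $b|\eta|=-\ip fv\ge0$, so it is drag dominated.
The third implication follows from $b\le|f|$.

A change of metric changes $|f|$, $|f^\parallel|$ and $|\eta|$ by bounded
factors. The new slip $\eta'$ differs from $\eta$ by a vector in $\D$ of
length at most $C|\eta|$. So $|f^\parallel|\le\theta b$ implies
$b'|\eta'|\ge(1-C\theta)b|\eta|$ for the new drag $b'$. This proves
independence of the metric.

Under the hypotheses of the last claim, $f^\parallel=0$ on $\D$, and
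$0<|f|\le C|b|$ on $K_{\rho,r}\setminus\D$ for small $r$. It remains to see
that $b>0$ there. At each point $(q,\lambda\xi+\eta)$ with $0\le\lambda\le1$,
the values of $b$ form an interval that avoids zero. Because the graph of $F$
is closed, the two sets of $\lambda$ where this interval is positive or
negative are closed. At $\lambda=0$ we have $b|\eta|=-\ip fv>0$. Hence $b>0$
at $\lambda=1$ as well.
\end{proof}

\section{An example with strong lift}\label{sec:lift}

Consider a unit mass on a flat three-torus, with velocity
$(\xi,\eta)\in\R\times\R^2$ and constraint $\D=\{\eta=0\}$. Let $V=-q^1$ near
the initial position, so that the nonholonomic equation there is $\dot\xi=1$.
Let $J$ be rotation by a right angle and $l\ge1$ an integer, and take
\[
 F(\xi,\eta)=(0,J\eta)-|\eta|^{2l}(\xi,\eta).
\]
This is a uniform polynomial friction law. It is asymptotically ideal, because
$|F|\ge|\eta|$ and $|F^\parallel|=|\eta|^{2l}|\xi|$. Its lift is unbounded.

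Start with $\xi=0$ and $|\eta|=1$. From $\ddt|\eta|=-|\eta|^{2l+1}/\eps$ we get
$|\eta|^{2l}=\eps/(\eps+2lt)$. Hence $\dot\xi=1-\xi/(\eps+2lt)$ for small $t$,
and
\[
 \xi(t)=\frac{\eps+2lt-\eps\,(1+2lt/\eps)^{-1/(2l)}}{2l+1}
 \longrightarrow\frac{2l}{2l+1}\,t\qquad(\eps\to0).
\]
The limit motion obeys the constraint but has the wrong acceleration.

Deleting the term $-|\eta|^{2l}\xi$ turns $F$ into a contact law, which gives
the correct limit by Theorem~\ref{thm:main}. Since $l$ is arbitrary, no jet of
fixed order along $\D$ decides the question for all smooth laws.

\section{The Chaplygin sleigh with a quartic Rayleigh function}
\label{sec:sleigh}

Consider a sleigh of mass $m$ and central moment of inertia $I$, whose center
of mass lies a distance $a>0$ ahead of the skate. We let it move on a flat
torus and choose units with $m=1$ and $I+a^2=1$. Let $u$ and $w$ be the
velocities of the skate along and across the blade, and $\omega$ the angular
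velocity. The constraint is $w=0$. Without constraint or friction,
\[
 L=\tfrac12(u^2+w^2+\omega^2)+a\omega w,
\]
and the equations of motion are
\[
 \dot u=\omega(w+a\omega),\qquad \dot w+a\dot\omega=-u\omega,\qquad
 \dot\omega+a\dot w=-au\omega .
\]
The nonholonomic equations are $\dot u=a\omega^2$, $\dot\omega=-au\omega$. A
nonholonomic solution with $0<u(0)<\omega(0)$ crosses the line $u=\omega$ at a
finite time $t_*$, and then tends to straight motion.

Put $\psi=\omega+aw$ and use the orthonormal velocity coordinates
\[
 p=\frac{u+\psi}{\sqrt2},\qquad d=\frac{u-\psi}{\sqrt2},\qquad
 \eta=-\sqrt I\,w .
\]
We add friction with Rayleigh function
\[
 R=\eta^4+\eta^2d^2 .
\]
The force vanishes on $\D$ and $\ip Fv=-4R$, so this is a friction law. It is
not asymptotically ideal, since $|F^\parallel|=|F^\perp|/3$ where $d=\eta$. The
equations become
\begin{equation}\label{eq:sleigh}
 \dot p=-\omega\bigl(ad+\sqrt{I/2}\,\eta\bigr),\qquad
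 \dot d=g-\frac{2\eta^2d}\eps,\qquad
 \dot\eta=k-\frac{4\eta^3+2\eta d^2}\eps,
\end{equation}
with $g=\omega(ap-\sqrt{I/2}\,\eta)$ and $k=\sqrt I\,u\omega$.

\begin{proposition}
Let $I>18a^2$, and fix initial data with $w=0$ and $0<u<\omega$. As
$\eps\to0$, the velocities $(u,w,\omega)$ converge, uniformly on bounded
intervals, to the nonholonomic ones for $t\le t_*$ and to a constant for
$t\ge t_*$. Thus from time $t_*$ on, the limit sleigh runs forever along a
circle at constant speed.
\end{proposition}

\begin{proof}
The energy bounds $g$ and $k$. The last equation in~\eqref{eq:sleigh} then
gives $|\eta|\le C\eps^{1/3}$ for all time. It gives $\eta=\mathcal O(\eps)$ as
long as $d$ stays below a negative constant, and then the friction term in
$\dot d$ is $\mathcal O(\eps)$. So Gronwall's inequality yields convergence on
$[0,t_*-\delta]$ for each small $\delta>0$. On this interval $k>0$ for small
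$\eps$, and hence $\eta\ge0$.

Let $x_*=(p_*,0,0)$ be the point reached by the nonholonomic solution at
$t_*$. There $g>0$ and $k/g=\sqrt{I/2}/a>3$. Choose $\gamma>0$ and a
neighborhood $U$ of $x_*$ on which $c\le g<\gamma$ and $k>3\gamma$. Put
$\lambda=(\gamma\eps/2)^{1/3}$ and consider the wedge
\[
 \{\eta\ge0,\ d\le\eta,\ d\le\lambda\}.
\]
Inside $U$ the vector field points strictly inward on each face:
\[
\begin{aligned}
 \dot\eta&=k>0 &&\text{if }\eta=0,\\
 \dot d-\dot\eta&=g-k+4\eta^3/\eps<0 &&\text{if }d=\eta\in[0,\lambda],\\
 \dot d&\le g-2\lambda^3/\eps<0 &&\text{if }d=\lambda\le\eta .
\end{aligned}
\]
At time $t_*-\delta$ the solution lies in the wedge, within $C\delta$ of $x_*$.
While it remains in $U$ it stays in the wedge, and $\dot d\ge c$ whenever
$d\le0$. So $0\le d\le\lambda$ after a further time $C\delta$. Since
$|\dot p|\le C(|d|+|\eta|)$, the solution stays within
$C\delta+C(1+T)\eps^{1/3}$ of $x_*$ up to any fixed time $T$. In particular it
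remains in $U$ when $\delta$ and $\eps$ are small. Let $\eps\to0$ and then
$\delta\to0$.
\end{proof}

\section{The general theory}\label{sec:general}

Following~\cite{Eld16}, a $C^1$ curve $\bar x$ in $\D$ is a
\emph{$\delta$-pseudo solution} if $|\dot{\bar x}-\XNH(\bar x)|\le\delta$ at
all times.

\begin{definition}[Realization]
Given $L$, an energy $\bar E>\min V$ and $t_1>0$, the \emph{error} $e(\eps)$
is the infimum of all $\delta$ such that every solution of~\eqref{eq:system}
with initial energy at most $\bar E$ stays within $\delta$ of a
$\delta$-pseudo solution on $[t_1,\infty)$. The law $F$ \emph{realizes} $\D$
if $e(\eps)\to0$ as $\eps\to0$, for all $L$, $\bar E$ and $t_1$.
\end{definition}

In practice the system may be pushed, the ground may move, and the friction
coefficient varies with the normal load. To allow for this, fix a metric. A
\emph{driven motion} is an absolutely continuous curve, defined on an
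interval starting at $t=0$, with
\begin{equation}\label{eq:driven}
 \dot x=u+\mu f^\uparrow,\qquad f\in F(x),\quad x\in K_\rho,\quad
 |u|\le\rho,\quad \mu\ge1/\eps .
\end{equation}
Here $u(t)\in\T_{x(t)}\T Q$ and $f(t)$ are measurable, and $\mu(t)$ is locally
integrable.

\begin{definition}[Robust realization]
The law $F$ realizes $\D$ \emph{robustly} for the given metric if the
following holds for all $\rho,t_1,\delta>0$ and every smooth section $Y$ of
$\D$. For small $\eps$, all driven motions satisfy
\begin{equation}\label{eq:robust}
 |\eta(t)|\le\delta,\qquad\Bigl|\int_t^{t'}\mu\ip fY\Bigr|\le\delta
 \qquad\text{whenever } t_1\le t\le t'\le t+1 .
\end{equation}
\end{definition}

These two inequalities express the constraint and d'Alembert's principle.
Solutions of~\eqref{eq:system} with $E\le\bar E$ are driven motions once
$\rho$ bounds $|v|$ and $|X|$ on $\{E\le\bar E\}$. We always choose $\rho$
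that large.

Two functions measure the error for a drag dominated law. Fix $r>0$ with
$|f^\parallel|\le b$ on $K_{\rho,r}$. Then $b>0$ on $K_{\rho,r}\setminus\D$,
since $b=0$ would give $\ip fv=0$. Put
\begin{align*}
 \sigma(s)&=\sup\{|\eta| : x\in K_{\rho,r},\ b\le s\text{ for some }f\in F(x)\},\\
 \Theta(s)&=\min\{\theta\ge0 : |f^\parallel|\le\theta b\text{ on }K_{\rho,s}\}
 \qquad(0\le s\le r).
\end{align*}
Both tend to zero as $s\to0$. For $\sigma$ this follows from compactness of
the graph of $F$ over $K_{\rho,r}$. For contact laws, $\Theta=0$.

\begin{theorem}\label{thm:main}
Let $F$ be a friction law with kernel $\D$.
\begin{enumerate}
\item Suppose that $F$ is drag dominated. This includes every contact law and
 every convex Rayleigh function. Then $F$ realizes $\D$, and does so robustly
 for every metric. For small $\eps$,
 \[
  e(\eps)\le C\bigl(\sigma(C\eps)+\Theta(\sigma(C\eps))\bigr).
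 \]
 If the friction is dry, meaning that $b\ge c$ on $K_{\rho,r}\setminus\D$,
 then for small $\eps$ every solution with $E\le\bar E$ is an exact solution
 of $\XNH$ on $[C\eps,\infty)$.
\item Suppose that $F$ has bounded lift, as is always the case in corank one.
 Then, for any metric, $F$ realizes $\D$ robustly if and only if it is
 asymptotically ideal.
\item Suppose that $F$ is uniform. Suppose also that it has bounded lift, or
 that in the frames of Definition~\ref{def:classes} it derives from a real
 analytic Rayleigh function. Then $F$ realizes $\D$ if and only if it is
 asymptotically ideal.
\end{enumerate}
The necessity in (2) holds for all friction laws, and that in (3) for all
uniform laws.
\end{theorem}

For a Rayleigh function $R$, asymptotic ideality says that the tangent
hyperplanes to the fiberwise level sets of $R$ contain $\D$ in the limit of
zero slip. For the analytic functions in~(3) this is Thom's $a_f$ condition
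along their zero set. Section~\ref{sec:lift} shows that sufficiency in (2)
and~(3) fails if the hypotheses on the lift or the Rayleigh function are
simply dropped.

The proof uses two lemmas. Embed $Q$ in some $\R^N$ and choose smooth
sections $Y_1,\dots,Y_l$ that span $\D$ at every point. Write
$p_Y(x)=\kappa(v,Y)$. The functions $(q,p_{Y_1},\dots,p_{Y_l})$ embed $\D$ in
a Euclidean space, and we use this embedding to subtract points of $\D$.

\begin{lemma}\label{lem:pseudo}
Suppose that a solution of~\eqref{eq:system} with $E\le\bar E$
satisfies~\eqref{eq:robust} for $Y_1,\dots,Y_l$, with $\mu=1/\eps$ and
$\delta$ small. Then on $[t_1,\infty)$ it stays within $C\delta$ of a
$C\delta$-pseudo solution.
\end{lemma}

\begin{proof}
Since $p_{Y_i}(x)=p_{Y_i}(z)$, in the embedding we have
\[
 \dot z=G(x)+\eps^{-1}\bigl(0,\ip f{Y_1},\dots,\ip f{Y_l}\bigr),
 \qquad |G(x)-\XNH(z)|\le C|\eta| .
\]
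Let $y_k$ be the solution of $\XNH$ that equals $z$ at time $t_1+k$. By
\eqref{eq:robust} and Gronwall's inequality, $|y_k-z|\le C\delta$ on
$[t_1+k,t_1+k+2]$. Hence $y_k$ and $y_{k+1}$ are $C\delta$-close in $C^1$ on
$[t_1+k+1,t_1+k+2]$. On this interval interpolate from $y_k$ to $y_{k+1}$
with a translate of a fixed smooth cutoff function, and apply the nearest
point retraction onto $\D$. On $[t_1,t_1+1]$ use $y_0$. The resulting curve
is locally $C\delta$-close in $C^1$ to one of the $y_k$, so it has the
required properties.
\end{proof}

In particular, a law that realizes $\D$ robustly for every metric realizes
$\D$.

\begin{lemma}\label{lem:bad}
If $F$ is not asymptotically ideal, there are points $x_j\to x_*\in\D$,
numbers $0<\eps_j\to0$ and unit covectors $\beta_j\to\beta\notin\D^0$ with
$\eps_j\beta_j\in F(x_j)$.
\end{lemma}

\begin{proof}
There are $\rho,\theta>0$, $x_j\in K_{\rho,1/j}$ and $f_j\in F(x_j)$ with
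$|f_j^\parallel|>\theta|f_j|$. Along a subsequence, $x_j\to x_*$,
$f_j\to f_*\in F(x_*)$ and $f_j/|f_j|\to\beta\notin\D^0$. If $f_*=0$, take
$\eps_j=|f_j|$ and $\beta_j=f_j/|f_j|$. Otherwise $F(x_*)$ contains the
segment from $0$ to $f_*$. Then take $x_j=x_*$, $\beta_j=\beta$ and
$\eps_j=|f_*|/j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: drag dominated laws.} The functions $|v|^2$ and $|\eta|$ are
Lipschitz on $K_\rho$. Along a driven motion we therefore have, almost
everywhere,
\begin{equation}\label{eq:basic}
 \ddt\tfrac12|v|^2\le C_0+\mu\ip fv,\qquad \ddt|\eta|\le C_0-\mu b .
\end{equation}
The second inequality also holds at almost all times with $\eta=0$, since then
$\ddt|\eta|=0$ and $b=0$.

On $K_\rho\cap\{|\eta|\ge r/2\}$, compactness gives $\ip fv\le-c$. By the
first inequality, the motion reaches $\{|\eta|\le r/2\}$ within a time
$C\eps$. Put $M=C_0+r/t_1$ and $\sigma_\eps=\sigma(M\eps)$. Take $\eps$ so
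small that $C\eps<t_1/2$ and $\sigma_\eps<r/2$. Whenever
$\sigma_\eps<|\eta|\le r$ we have $b>M\eps$, and so $\ddt|\eta|\le-r/t_1$. It
follows that
\[
 |\eta(t)|\le\sigma_\eps\qquad\text{for all } t\ge t_1 .
\]
Now integrate the second inequality in~\eqref{eq:basic}. For
$t_1\le t\le t'\le t+1$ we obtain
\[
 \int_t^{t'}\mu|f^\parallel|\le\Theta(\sigma_\eps)\int_t^{t'}\mu b
 \le(C_0+r)\,\Theta(\sigma_\eps).
\]
This proves robust realization, and Lemma~\ref{lem:pseudo} gives the bound on
$e(\eps)$.

In the dry case, $\ddt|\eta|\le-c/(2\eps)$ whenever $0<|\eta|\le r$. So
$\eta=0$ from a time $C\eps$ on. On $\D$ we have $f^\parallel=0$, and hence
$\dot z=\XNH(z)$. This proves~(1). By Lemma~\ref{lem:classes} it also proves
sufficiency in (2) and~(3) for laws with bounded lift.

\emph{Step 2: analytic Rayleigh functions.} Normalize $R$ to vanish on the
zero section. Integration along rays shows that $R=0$ on $\D$ and $R>0$
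elsewhere. We claim that
\begin{equation}\label{eq:loj}
 R+|\dd R|\le C|F|\qquad\text{on } K_\rho .
\end{equation}
The bound on $\dd R$ holds because $R$ is locally a function $R_0$ of the
frame components of $v$ alone. The bound on $R$ holds away from $\D$ because
$F\ne0$ there. Near $\D$ it follows from \L ojasiewicz's gradient
inequality~\cite{Loj65}: near a zero of a real analytic function $R_0$, one
has $|R_0|^\vartheta\le C|\nabla R_0|$ for some $\vartheta\in(0,1)$.

Along a solution, $\dot R=\dd R(X)-|F|^2/\eps$. By~\eqref{eq:loj}, the
function $y=R/\eps$ satisfies
\[
 \dot y\le C\frac{|F|}\eps-\frac{|F|^2}{\eps^2}
 \le C-\frac{|F|^2}{2\eps^2}\le C-cy^2 .
\]
Comparison with the Riccati equation gives $y(t)\le C(1+1/t)$, whatever $y(0)$
is. Thus $R\le C\eps$ on $[t_1,\infty)$, and the slip tends to zero uniformly
there. Integrating the middle inequality gives
$\int_t^{t+1}|F|^2/\eps^2\le C$ for $t\ge t_1$. If $F$ is asymptotically
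ideal, it follows that $\int_t^{t+1}|F^\parallel|/\eps\to0$ uniformly.
Lemma~\ref{lem:pseudo} completes the proof of sufficiency in~(3).

\emph{Step 3: necessity in (2).} Take the sequences of Lemma~\ref{lem:bad}.
The constant curve $x_j$ is a driven motion with $\mu=1/\eps_j$ and
$u=-\beta_j^\uparrow$. (Think of a body held at rest by a constant force
while the ground slides steadily beneath it.) Choose $Y$ with
$\ip\beta Y\ne0$. Over a unit interval, the integral in~\eqref{eq:robust}
equals $\ip{\beta_j}Y$, which does not tend to zero.

\emph{Step 4: necessity in (3).} Let $F$ be uniform and not asymptotically
ideal. We construct a single smooth Lagrangian for which
$e(\eps_j)\not\to0$.

Work near the base point of $x_*$, in a frame in which $F$ is constant. Then
$\D$ is constant in this frame too. Extend the velocities and covectors of
Lemma~\ref{lem:bad} with constant components. This gives vector fields
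$Z_j\to Z$ and one-forms $\beta_j\to\beta$, converging in $C^\infty$, such that
at every point
\[
 \eps_j\beta_j\in F(Z_j),\qquad Z\in\D,\qquad\beta\notin\D^0 .
\]
After passing to a subsequence, write $Z_j=\lambda_jW_j$, where
$0\le\lambda_j\to\lambda$, and $W_j\to W$ have constant component vectors of
length one. An integral curve of $Z_j$ solves~\eqref{eq:system} with
$\eps=\eps_j$ provided that
\begin{equation}\label{eq:match}
 \lambda_j^2\,\kappa^\flat(\nabla_{W_j}W_j)+\dd V=\beta_j
\end{equation}
along it. Choose coordinates $(s,y)$, centered at the base point, with
$W=\partial_s$.

We first solve the limit equation
$\lambda^2\kappa^\flat(\nabla_WW)+\dd V_0=\beta$ along infinitely many
segments $c_i$ of $s$-lines that have pairwise disjoint neighborhoods $U_i$.
If $\lambda=0$, take any metric, let the $c_i$ be separated segments of the
$s$-axis, and put
\[
 V_0=\int_0^s\beta_s(s',0)\,\dd s'+\beta_y(s,0)\cdot y .
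\]
If $\lambda>0$, then $0\ne\D\ne\T Q$, so $n\ge2$. Take $V_0=0$ and
\[
 \kappa_{ss}=1+\frac2{\lambda^2}\int_0^s\beta_s,\qquad
 \kappa_{sy}=\int_0^s\Bigl(\frac{\beta_y}{\lambda^2}
   +\frac12\partial_y\kappa_{ss}\Bigr),\qquad
 \kappa_{yy}=\textup{Id},
\]
with integrals along $s$-lines. This is a metric near the origin. It solves
the limit equation there, because $\kappa^\flat(\nabla_WW)$ has components
$\frac12\partial_s\kappa_{ss}$ and
$\partial_s\kappa_{sy}-\frac12\partial_y\kappa_{ss}$. Let
$c_i=[0,s_0]\times\{y_i\}$, with $s_0$ small and distinct nonzero $y_i\to0$.
In both cases extend $\kappa$ and $V_0$ from a neighborhood of the segments
to $Q$.

Next we correct the potential. Fix $i$. Let $c_{ij}$ be the integral arc of
$W_j$ with the same initial point and parameter length as $c_i$. For large
$j$ it is a graph $y=g(s)$, and it tends to $c_i$ in $C^\infty$. Along
$c_{ij}$ the defect
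\[
 \gamma=\beta_j-\lambda_j^2\kappa^\flat(\nabla_{W_j}W_j)-\dd V_0,
\]
regarded as a function of $s$, tends to zero in $C^\infty$. Take a cutoff
$\chi_i$ that equals one near the middle third of $c_i$ and has compact
support in $U_i$, over the interior of the $s$-range of $c_i$. With $s_i$ the
midpoint of that range, set
\[
 V_{ij}=\chi_i\cdot\Bigl(\int_{s_i}^s(\gamma_s+\gamma_y\cdot g')
        +\gamma_y(s)\cdot\bigl(y-g(s)\bigr)\Bigr).
\]
For large $j$ we have $\dd V_{ij}=\gamma$ along the middle third of $c_{ij}$,
and $V_{ij}\to0$ in $C^\infty$ as $j\to\infty$. Choose such a $j=j(i)\ge i$
with $\|V_{ij}\|_{C^i}\le2^{-i}$. If $\lambda=0$, also take $j(i)$ so large
that $Z_{j(i)}$ does not traverse this middle third in less than unit time.
Then $V=V_0+\sum_iV_{i,j(i)}$ is smooth, and~\eqref{eq:match} holds on the
middle third of each $c_{i,j(i)}$.

For this Lagrangian we thus have solutions of bounded energy, with
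$\eps=\eps_{j(i)}$, that follow $Z_{j(i)}$ during a fixed interval $[0,T]$. A
subsequence converges on $[0,T]$ to an integral curve $q(t)$ of $Z$.
By~\eqref{eq:match},
\[
 \kappa^\flat(\nabla_{\dot q}\dot q)+\dd V=\beta\notin\D^0
\]
along it. If $e(\eps)$ tended to zero for $t_1=T/2$, then on $[T/2,T]$ this
curve would be a uniform limit of $o(1)$-pseudo solutions. It would then solve
the Lagrange--d'Alembert equations, a contradiction.
\end{proof}

\section{Beyond bounded lift}

With unbounded lift, the slip may circulate many times while it decays, and
small tangential forces can accumulate. The criterion must then involve the
orbits of pure friction,
\begin{equation}\label{eq:fast}
 x'=F(x)^\uparrow,
\end{equation}
along which $q$ is frozen. We call a function \emph{$\delta$-Lipschitz along
curves} if its increment along any curve in its domain is at most $\delta$
times the length of that curve.

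\begin{theorem}\label{thm:exact}
Fix a metric. A continuous single-valued friction law realizes $\D$ robustly
if and only if the following hold for all $\rho,\delta>0$.
\begin{enumerate}
\item There is $T$ such that all solutions of~\eqref{eq:fast} starting in
 $K_\rho$ have $|\eta|\le\delta$ from time $T$ on.
\item For each smooth section $Y$ of $\D$ there are $r>0$ and a function
 $\phi$ on $K_{\rho,r}$, $\delta$-Lipschitz along curves, such that
 $p_Y+\phi$ is nonincreasing along solutions of~\eqref{eq:fast} in
 $K_{\rho,r}$.
\end{enumerate}
\end{theorem}

Applied to $\pm Y$, condition~(2) says that friction nearly conserves the
momenta in the admissible directions. For drag dominated laws a small multiple
of $|\eta|$ serves as $\phi$. In general we construct $\phi$ in the manner of
Willems' available storage~\cite{Wil72}.

\begin{proof}
Assume (1) and~(2). In the time $\tau=\int\mu$, a driven motion
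solves~\eqref{eq:fast} up to an error of size $\rho\eps$, and $t\ge t_1$
implies $\tau\ge t_1/\eps$. Take $T$ from~(1) for $\delta/2$. Suppose that
$|\eta|>\delta$ at some $t\ge t_1$, for a sequence of driven motions with
$\eps\to0$. Apply the Arzel\`a--Ascoli theorem on the preceding
$\tau$-intervals of length $T$. The limit solves~\eqref{eq:fast} and
contradicts~(1). This proves the slip estimate in~\eqref{eq:robust}.

Now take $\phi$ on $K_{\rho+1,r}$ as in~(2). For small $\eps$ and $t\ge t_1$
the motion lies in the interior of this set. Fix a time $t$ at which
\eqref{eq:driven} holds and $\phi\circ x$ is differentiable. Let $y$
solve~\eqref{eq:fast} with $y(0)=x(t)$. As $h\downarrow0$, the distance from
$x(t+h)$ to $y(\mu(t)h)$ is $|u(t)|h+o(h)$. By~(2),
\[
 \phi\bigl(y(\mu(t)h)\bigr)-\phi(x(t))\le-\mu(t)\ip FY\,h+o(h).
\]
Hence $\mu\ip FY\le\delta|u|-\ddt\phi(x)$ almost everywhere. Any two points of
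$K_{\rho+1,r}$ are joined within this set, through the zero section, by a
curve whose length is bounded independently of $r$. So $\phi$ oscillates by
at most $C\delta$, and $\int_t^{t'}\mu\ip FY\le C\delta$. The same argument for
$-Y$ gives the lower bound. Since $\delta$ is arbitrary, $F$ realizes $\D$
robustly.

Conversely, assume robust realization. The set $K_\rho$ is forward invariant
under~\eqref{eq:fast}, so taking $u=0$ and $\mu=1/\eps$ gives~(1). For~(2) we
may assume $\rho\ge2$, $\delta\le1$ and $|Y|\le1$. Fix $\eps$ such
that~\eqref{eq:robust} holds with $t_1=1$. By continuity there is $r>0$ with
$|F|\le\eps\delta$ on $K_{\rho,r}$.

A \emph{path} will mean an absolutely continuous curve
$x\colon[0,S]\to K_{\rho,r}$ together with a decomposition
$\dot x=u+\mu F^\uparrow$, where $u$ and $\mu\ge0$ are integrable. We claim
that every path satisfies
\begin{equation}\label{eq:storage}
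 \int\mu\ip FY\le2\delta\Bigl(2+\int|u|\Bigr).
\end{equation}
Both integrals are invariant under reparametrization. Using
$\int(|u|+1/S)$ as the new time, we arrange that $|u|\le1$ and that the
duration is $1+\int|u|$. Prefix a constant piece of duration one, with $u=0$
and $\mu=0$. Then replace $(u,\mu)$ by $(u-F^\uparrow/\eps,\mu+1/\eps)$. This
leaves the curve unchanged and makes it a driven motion. It changes
$\int\mu\ip FY$ by at most $\delta$ per unit time. Summing~\eqref{eq:robust}
over unit intervals proves~\eqref{eq:storage}.

Define
\[
 \phi(x)=\sup\int\bigl(\mu\ip FY-2\delta|u|\bigr),
\]
the supremum being over all paths that start at $x$. By~\eqref{eq:storage},
$0\le\phi\le4\delta$. Prefixing a path with $\mu=0$ shows that $\phi$ is
$2\delta$-Lipschitz along curves. Prefixing a solution of~\eqref{eq:fast} from
$x$ to $\tilde x$ gives $\phi(x)\ge p_Y(\tilde x)-p_Y(x)+\phi(\tilde x)$. This
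is~(2) with $2\delta$ in place of $\delta$.
\end{proof}

\section{Beyond the limit: slow manifolds and sharp errors}

We now turn to the invariant manifold. The friction need not be
differentiable or even continuous, so Fenichel's theory is not available. We
use strong monotonicity in its place.

Let $F$ be a contact law. In a local frame $\zeta=(\zeta^1,\dots,\zeta^m)$ of
$\D^0$, write $s=\zeta(v)\in\R^m$ and $f=-a\cdot\zeta$. We call $F$
\emph{stiff} if each point of $Q$ has a neighborhood with a smooth frame
$\zeta$ such that, for every $\rho$ and suitable $r,c,C>0$,
\begin{equation}\label{eq:stiff}
 (a-a')\cdot(s-s')\ge c|s-s'|^2-C\bigl(|a|+|a'|\bigr)|z-z'|\,|s-s'|
\end{equation}
for all $x,x'\in K_{\rho,r}$ over that neighborhood and all $f\in F(x)$,
$f'\in F(x')$.

The laws $F_\alpha$ with $0<\alpha\le1$ are stiff. Indeed, in a suitable frame
$a=|s|^{\alpha-1}s$, and the derivative of this map is at least
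$\alpha\,\textup{Id}$ for $0<|s|\le1$. One may also add a Coulomb term,
multiply the terms by positive Lipschitz functions of $z$, and use different
such laws for different blocks of $s$. Below we regard slips as vectors in
$\R^N$ through the embedding of $Q$.

\begin{theorem}\label{thm:manifold}
Let $F$ be a stiff contact law. Fix $L$ and $\bar E$, choose $\rho$ with
$\{E\le\bar E\}\subset K_{\rho-2}$, and put $B=\D\cap K_\rho$. For small
$\eps$ there is a graph $\D_\eps=\{\eta=h_\eps(z)\}$ over $B$ with the
following properties.
\begin{enumerate}
\item The supremum and the Lipschitz constant of $h_\eps$ are at most $C\eps$,
 and $\D_\eps\cap\{E\le\bar E\}$ is forward invariant.
\item For every solution $x$ of~\eqref{eq:system} with $E\le\bar E$ there is a
 solution $y$ in $\D_\eps$ with
 \[
  \operatorname{dist}(x(t),y(t))\le Ce^{-ct/\eps}\qquad\text{for all }t\ge0 .
 \]
 The curve $\pr y$ is a $C\eps$-pseudo solution on $[0,\infty)$.
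\end{enumerate}
\end{theorem}

The proof uses invariant cones, as in the theory of inertial
manifolds~\cite{MS88}.

\begin{proof}
\emph{An absorbing tube.} Multiply $X$ by a smooth cutoff $\chi(z)$ that equals
one for $|\xi|\le\rho-1$ and vanishes near $\partial B$. This does not affect
solutions with $E\le\bar E$. Since $F$ is a contact law, $\dot z=\chi G(x)$.

Taking $x'=z$ and $f'=0$ in~\eqref{eq:stiff} gives $b\ge c|\eta|$ near $\D$.
By compactness this extends to $K_{\rho+1}$. So
$\ddt|\eta|\le C_0-c|\eta|/\eps$, as in~\eqref{eq:basic}. With $M=2C_0/c$, the
tube
\[
 \mathcal T=\{z\in B,\ |\eta|\le M\eps\}
\]
is forward invariant. A solution with $E\le\bar E$ first lies in $\mathcal T$
at a time $t_0\le1$, and
\begin{equation}\label{eq:entry}
 M\eps\le|\eta(t)|\le Ce^{-ct/\eps}\qquad\text{for } t<t_0 .
\end{equation}

\emph{Comparison of two solutions.} Let $x,x'$ be solutions in $\mathcal T$,
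and put $d_z=|z-z'|$ and $d_\eta=|\eta-\eta'|$. Let $\Lambda_0\ge1$ bound $F$
on $K_{\rho+1}$. Let $\Lambda\in[\eps,\Lambda_0]$ be any essential bound for
$|f|$ and $|f'|$ along the two solutions. We claim that
\begin{equation}\label{eq:compare}
 d_\eta(t)\le C_1e^{-ct/\eps}d_\eta(0)+C_1\Lambda\sup_{[0,t]}d_z
 \qquad(0\le t\le t_*),
\end{equation}
with $t_*>0$ and $C_1\ge1$ independent of $\eps$ and $\Lambda$.

There are $d_0,t_*>0$ such that, if $d_z(0)\le d_0$, both solutions stay until
time $t_*$ over one of finitely many neighborhoods where~\eqref{eq:stiff}
holds. If $d_z(0)>d_0$, the claim is trivial because $d_\eta\le C\eps$.
Otherwise we use
\[
 \dot s=H(x)-\Gamma(q)a/\eps,
\]
where $H$ is smooth and $\Gamma$ is the Gram matrix of $\zeta$. Put
$\Delta=s-s'$ and $w=\Delta\cdot\Gamma(q)^{-1}\Delta$. For small $\eps$,
\begin{align*}
 \tfrac12\dot w
 &\le C|\Delta|(|\Delta|+d_z)-\frac{(a-a')\cdot\Delta}\eps
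      +\frac{C|a'|\,d_z|\Delta|}\eps\\
 &\le-\frac c\eps w+\frac{C\Lambda^2}\eps d_z^2 ,
\end{align*}
by~\eqref{eq:stiff} and Young's inequality. In $\mathcal T$ we have
$|\Delta|\le C(d_\eta+\eps d_z)$ and $d_\eta\le C(|\Delta|+\eps d_z)$.
Integration now gives~\eqref{eq:compare}.

Choose $T$ with $C_1e^{-cT}\le1/8$ and put $\tau=T\eps$. We also have
$|\dot d_z|\le C(d_z+d_\eta)$. Together with~\eqref{eq:compare} this yields
\[
 |d_z(t)-d_z(0)|\le C\eps\bigl(d_z(0)+d_\eta(0)\bigr)\quad(t\le\tau),\qquad
 d_\eta(\tau)\le\tfrac14d_\eta(0)+2C_1\Lambda\,d_z(0)
\]
for small $\eps$. In particular, solutions in $\mathcal T$ are unique and
define a continuous semiflow $\Phi^t$, which is uniformly Lipschitz for
$t\le\tau$. With $\ell=8C_1\Lambda$ we obtain two implications:
\begin{align}
 d_\eta(0)\le\ell d_z(0)&\ \Longrightarrow\
   d_\eta(\tau)\le\ell d_z(\tau)\ \text{ and }\ d_z(\tau)\ge\tfrac12d_z(0),
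   \label{eq:cone1}\\
 d_\eta(0)\ge\ell d_z(0)&\ \Longrightarrow\ d_\eta(\tau)\le\tfrac12d_\eta(0).
   \label{eq:cone2}
\end{align}

\emph{The graph.} Define $\D_\eps=\bigcap_{t\ge0}\Phi^t(\mathcal T)$. This set
is compact and $\Phi^t(\D_\eps)=\D_\eps$. The map $z\mapsto\pr\Phi^t(z)$ of $B$
is homotopic to the identity relative to $\partial B$. It has degree one
modulo two, so it is onto. Thus each of the nested compact sets
$\Phi^t(\mathcal T)$ meets every fiber of $\pr$ over $B$, and so does
$\D_\eps$.

Take $\Lambda=\Lambda_0$, and suppose that two points of $\D_\eps$ have
$d_\eta>\ell d_z$. Choose successive preimages under $\Phi^\tau$ in $\D_\eps$.
By~\eqref{eq:cone1} they all satisfy the same inequality. By~\eqref{eq:cone2},
$d_\eta$ at least doubles at each step, which is impossible in $\mathcal T$.
Hence $\D_\eps$ is the graph of an $\ell$-Lipschitz map $h_\eps$.

Solutions in this graph have $|\dot x|\le C$. The equation of motion then
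gives $|f|\le C\eps$ along them. So we may repeat the previous paragraph with
$\Lambda=C\eps$, which proves~(1).

\emph{Tracking.} Return to $\Lambda=\Lambda_0$, so that $\ell\ge1$. Given
$x_0\in\mathcal T$, choose $y_k\in\D_\eps$ with
$\pr\Phi^{k\tau}(y_k)=\pr\Phi^{k\tau}(x_0)$. This pair has $d_\eta\ge\ell d_z$
at all times $i\tau$ with $i\le k$, since otherwise~\eqref{eq:cone1} would
give $d_z(k\tau)>0$. By~\eqref{eq:cone2}, its distance at time $i\tau$ is at
most $C\eps2^{-i}$. The orbit of a limit point of the $y_k$ therefore stays
within $C\eps e^{-ct/\eps}$ of $\Phi^t(x_0)$.

Apply this to $x_0=x(t_0)$, and continue the resulting solution $y$ backward
in $\D_\eps$ to time zero. By~\eqref{eq:entry}, $\int_0^{t_0}d_\eta\le C\eps$.
Gronwall's inequality, backward from $t_0$, gives $d_z\le C\eps$ on $[0,t_0]$.
If $t_0>0$, then~\eqref{eq:entry} also gives $\eps\le Ce^{-ct_0/\eps}$. These
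facts prove the estimate in~(2) for all $t\ge0$. Since $d_z\le C\eps$
throughout, $y$ stays where $\chi=1$ and solves~\eqref{eq:system}. Finally,
$\ddt\pr y=G(y)=\XNH(\pr y)+\mathcal O(\eps)$.
\end{proof}

\subsection{Sharpness}

The next proposition bounds what can be achieved. Put
\[
 \sigma_-(s)=\inf\{|\eta| : x\in K_\rho,\ |f|\ge s\text{ for some }f\in F(x)\}.
\]

\begin{proposition}\label{prop:sharp}
Let $F$ be a contact law.
\begin{enumerate}
\item Suppose that $F$ has bounded lift and that $F_c$ does not vanish
 identically on $\D\cap\{E\le\bar E\}$. Then
 $e(\eps)\ge c\,\sigma_-(c\eps)$ for small $\eps$.
\item Suppose that $F$ is single-valued. For every metric there are a
 potential, an initial condition in $\D$ and $c>0$ with the following
 property. For each $t_1$ and all small $\eps$, the resulting solutions
 of~\eqref{eq:system} do not stay within $c$ of any solution of $\XNH$ on
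 $[t_1,\infty)$.
\item Suppose that $F$ is $C^1$ and that its fiber derivative vanishes on
 $\D$. Let $\mathcal M\subset\T Q$ be compact, with upper box dimension less
 than $2n$. For all $L$ and $\eps$, the initial conditions whose solutions
 approach $\mathcal M$ exponentially fast form a null set.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $y$ be a solution of $\XNH$ with $E\le\bar E$ and $F_c(y(t_1))\ne0$.
Let $x_\eps$ solve~\eqref{eq:system} with $x_\eps(0)=y(0)$. Its slip is bounded
and tends to zero at each positive time, and $\ddt\pr x_\eps=G(x_\eps)$. So
$x_\eps\to y$ uniformly on $J=[t_1,t_1+1]$. There is $c_1>0$ with
$\int_J|f|/\eps\ge2c_1$ for small $\eps$. Otherwise we could pass to the limit
in~\eqref{eq:system} along a subsequence and find $\dot y=X(y)$ on $J$.

The times in $J$ with $|f|\ge c_1\eps$ contribute at least $c_1$ to this
integral. Hence the energy lost on $J$ is
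\[
 \int_J\frac{b|\eta|}\eps\ge c\int_J\frac{|f||\eta|}\eps
 \ge c\,c_1\,\sigma_-(c_1\eps).
\]
On the other hand, $\XNH$ conserves $E$. So a curve within $\delta\le1$ of a
$\delta$-pseudo solution loses at most $C\delta$ on $J$.

(2) Let $V$ have a unique global minimum $V(q_0)=0$. Choose its Hessian at
$q_0$ to have distinct positive eigenvalues relative to $\kappa$ and no
eigenvector in the proper subspace $\D_{q_0}$. There is $E_0>0$ such that no
solution of $X$ with energy in $(0,E_0]$ stays in $\D$ for all $t\ge0$.
Otherwise, rescaling such solutions by $E^{-1/2}$ as $E\to0$ would give a
nonzero solution of the linearized equation with velocity always in
$\D_{q_0}$. Since the frequencies are distinct, some eigenvector would lie in
$\D_{q_0}$.

Start in $\D$ with energy $E_0$. As in~(1), the energy at time $t_1$ is
$E_0-o(1)$. For fixed $\eps$, a sequence of time translates of the solution
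converges to a solution of constant energy $E_\infty=\lim_{t\to\infty}E$. That
solution dissipates nothing, so it lies in $\D$, where $F=0$. Hence
$E_\infty=0$. The energy thus drops by $E_0-o(1)$ on $[t_1,\infty)$, whereas
solutions of $\XNH$ conserve it.

(3) The divergence of~\eqref{eq:system} with respect to the Liouville volume is
$\eps^{-1}\operatorname{tr}(\kappa^\sharp\partial_vF)$. It is continuous and
vanishes on $\D$. Fix $\eps$, $\bar E$ and $\gamma>0$. By compactness, on
$\{E\le\bar E\}$ the divergence is at least $-\gamma+C_\gamma\dot E$. So the
Jacobian of the time-$t$ flow is at least $c_\gamma e^{-\gamma t}$ there.

Let $A$ be the set of points with $E\le\bar E$ whose solutions satisfy
$\operatorname{dist}(x(t),\mathcal M)\le ke^{-t/k}$ for all $t\ge0$. By the
dimension assumption, the image of $A$ at time $t$ has volume at most
$Ce^{-\lambda t}$ for some $\lambda>0$. Taking $\gamma<\lambda$ shows that $A$
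is null. Finally take the union over positive integers $k$ and $\bar E$.
\end{proof}

\begin{corollary}\label{cor:power}
For the power laws~\eqref{eq:power}, any $L$, $\bar E$ and $t_1$, and small
$\eps$, the following hold.
\begin{enumerate}
\item If $\alpha=0$, solutions with $E\le\bar E$ are exactly nonholonomic from
 a time $\mathcal O(\eps)$ on.
\item If $\alpha>0$, then $e(\eps)\le C\eps^{1/\alpha}$. Also
 $e(\eps)\ge c\,\eps^{1/\alpha}$, unless $F_c$ vanishes on
 $\D\cap\{E\le\bar E\}$.
\item There is a Lipschitz graph over a compact part of $\D$, forward invariant
 within $\{E\le\bar E\}$ and attracting all solutions with $E\le\bar E$
 exponentially, if and only if $\alpha\le1$.
\end{enumerate}
Moreover, $\alpha=0$ is the only exponent for which pseudo solutions can be
replaced by true solutions for all Lagrangians.
\end{corollary}

\begin{proof}
These are contact laws, and off $\D$ both $b$ and $|f|$ are comparable to
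$|\eta|^\alpha$. For $\alpha=0$ the friction is dry, and~\eqref{eq:basic} shows
that $\D$ itself is the required graph. For $\alpha>0$, both $\sigma(s)$ and
$\sigma_-(s)$ are comparable to $s^{1/\alpha}$. For $0<\alpha\le1$ the law is
stiff. For $\alpha>1$ it is $C^1$ with vanishing fiber derivative on $\D$, and
a Lipschitz graph over a compact part of $\D$ has box dimension at most
$\dim\D<2n$. Now apply Theorems~\ref{thm:main} and~\ref{thm:manifold} and
Proposition~\ref{prop:sharp}.
\end{proof}

\begin{thebibliography}{DDS96}

\bibitem[AS18]{AS18}
M.~Antali and G.~Stepan, \emph{Sliding and crossing dynamics in extended
Filippov systems}, SIAM J. Appl. Dyn. Syst. \textbf{17} (2018), 823--858.

\bibitem[Bre81]{Bre81}
V.~N. Brendelev, \emph{On the realization of constraints in nonholonomic
mechanics}, J. Appl. Math. Mech. \textbf{45} (1981), no.~3.

\bibitem[Car33]{Car33}
C.~Carath\'eodory, \emph{Der Schlitten}, Z. Angew. Math. Mech. \textbf{13}
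(1933), 71--76.

\bibitem[DDS96]{DDS96}
A.~Dontchev, Tz.~Donchev, and I.~Slavov, \emph{A Tikhonov-type theorem for
singularly perturbed differential inclusions}, Nonlinear Anal. \textbf{26}
(1996), 1547--1554.

\bibitem[Eld16]{Eld16}
J.~Eldering, \emph{Realizing nonholonomic dynamics as limit of friction
forces}, Regul. Chaotic Dyn. \textbf{21} (2016), 390--409, arXiv:1603.00369.

\bibitem[Fen79]{Fen79}
N.~Fenichel, \emph{Geometric singular perturbation theory for ordinary
differential equations}, J. Differential Equations \textbf{31} (1979), 53--98.

\bibitem[Fil88]{Fil88}
A.~F. Filippov, \emph{Differential equations with discontinuous righthand
sides}, Kluwer, Dordrecht, 1988.

\bibitem[Fuf64]{Fuf64}
N.~A. Fufaev, \emph{On the possibility of realizing a nonholonomic constraint
by means of viscous friction forces}, J. Appl. Math. Mech. \textbf{28} (1964),
630--632.

\bibitem[GC24]{GC24}
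V.~Gzenda and R.~Chhabra, \emph{Affine connection approach to the realization
of nonholonomic constraints by strong friction forces}, arXiv:2408.00095.

\bibitem[JBR26]{JBR26}
E.~A. Jagla, A.~M. Bloch, and A.~G. Rojo, \emph{Nonholonomic constraints at
finite temperature}, arXiv:2603.14424.

\bibitem[Kar81]{Kar81}
A.~V. Karapetian, \emph{On realizing nonholonomic constraints by viscous
friction forces and Celtic stones stability}, J. Appl. Math. Mech. \textbf{45}
(1981), no.~1.

\bibitem[KJ17]{KJ17}
S.~Koshkin and V.~Jovanovic, \emph{Realization of nonholonomic constraints and
singular perturbation theory for plane dumbbells}, arXiv:1705.06277.

\bibitem[Koz92]{Koz92}
V.~V. Kozlov, \emph{On the realization of constraints in dynamics}, Prikl.
Mat. Mekh. \textbf{56} (1992), 692--698.

\bibitem[Koz10]{Koz10}
V.~V. Kozlov, \emph{Note on dry friction and non-holonomic constraints},
Nelin. Dinam. \textbf{6} (2010), 903--906 (in Russian).

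\bibitem[\L oj65]{Loj65}
S.~\L ojasiewicz, \emph{Ensembles semi-analytiques}, IH\'ES lecture notes, 1965.

\bibitem[MS88]{MS88}
J.~Mallet-Paret and G.~R. Sell, \emph{Inertial manifolds for reaction
diffusion equations in higher space dimensions}, J. Amer. Math. Soc.
\textbf{1} (1988), 805--866.

\bibitem[Vel97]{Vel97}
V.~M. Veliov, \emph{A generalization of the Tikhonov theorem for singularly
perturbed differential inclusions}, J. Dynam. Control Systems \textbf{3}
(1997), 291--319.

\bibitem[Wil72]{Wil72}
J.~C. Willems, \emph{Dissipative dynamical systems. I. General theory}, Arch.
Rational Mech. Anal. \textbf{45} (1972), 321--351.

\end{thebibliography}

\end{document}
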